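\documentclass[english,oneside,aps,preprint]{revtex4}
\usepackage{times,amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Superstatistics, deformed exponentials and the central limit theorem in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vignat and Plastino showed that a normalized sum of i.i.d.\ vectors of $\R^d$, divided by an independent chi variable, converges weakly to a $q$-Gaussian. We determine exactly when this convergence holds in total variation, and how fast. If every partial sum is carried by a set of zero $(d-1)$-dimensional Hausdorff measure, the distance to the limit equals one for all $n$. In every other case it tends to zero, and it is $O(n^{-1/2})$ when third moments exist. This order is optimal. The fluctuating scale thus lowers the smoothness required in Prokhorov's theorem by exactly one dimension. The result extends to $q<1$ and to other superstatistics, and it yields a corrected link with $q$-independence.
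\end{abstract}
\maketitle

\section{Introduction}

The central limit theorem (CLT) has a weak form, which concerns distribution functions, and a strong form, which controls the probabilities of all events at once. For the Gaussian attractor the strong form is well understood. Prokhorov \cite{Pro} found the exact condition for it to hold, and Sirazhdinov and Mamatov \cite{SM} found its rate.

Less is known for the deformed exponentials, or $q$-Gaussians, of nonextensive statistical mechanics. The CLT proposed for them in \cite{UTS,UT} relies on a $q$-Fourier transform, which Hilhorst \cite{Hil} proved to be non-invertible. Vignat and Plastino \cite{VP} obtained the same attractors by the mechanism of Beck--Cohen superstatistics \cite{BC}: they divided an ordinary sum by a fluctuating scale. Their theorem asserts weak convergence. {\it Our purpose} is to establish its strong form, under a necessary and sufficient condition and with the optimal rate.

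\subsection{Scale mixtures and $q$-Gaussians}

Throughout, $X_1,X_2,\dots$ are i.i.d.\ vectors of $\R^d$ with law $\mu$, mean zero and nonsingular covariance matrix $K$. The vector $W$ is centered Gaussian with covariance $K$ and density $\gamma$. The fluctuation $a>0$ is independent of these vectors and has a density $f_a$. We set
\[
S_n=\sum_{i=1}^nX_i,\qquad W_n=\frac{S_n}{\sqrt n},\qquad Z_n=\frac{W_n}{a},\qquad Z=\frac Wa .
\]
We speak of the {\it chi case} when $(m-2)a^2$ is chi-squared with $m>2$ degrees of freedom. Then $Z$ is the $q$-Gaussian with covariance $K$, whose density is proportional to
\begin{equation}\label{qG}
\left(1+x^t\Lambda^{-1}x\right)^{\frac1{1-q}},\qquad \Lambda=(m-2)K,\qquad q=\frac{m+d+2}{m+d}.
\end{equation}
The total variation distance is $d_{TV}(U,V)=\sup_B\left(\Pr\{U\in B\}-\Pr\{V\in B\}\right)$, where $B$ runs over Borel sets.

\section{From the weak CLT to a strong one}

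Our model is the following classical result; see \cite{Pro,SM}, and \cite{Bally} for the multivariate setting.

\begin{theorem}\label{thm:pro}
One has $d_{TV}(W_n,W)\to0$ if and only if some $S_n$ is not carried by a set of zero Lebesgue measure. In that case $d_{TV}(W_n,W)=O(n^{-1/2})$ whenever $E|X_1|^3<\infty$.
\end{theorem}

As observed in \cite[Lemma 1]{VP}, $d_{TV}(Z_n,Z)\le d_{TV}(W_n,W)$. Prokhorov's condition is therefore sufficient for $Z_n$ too, but this argument makes no use of the smoothing caused by $a$. For $d=1$ that smoothing is complete: after taking logarithms, a result of Parthasarathy and Steerneman \cite{PS} gives convergence in total variation, without a rate. For $d\ge2$ the fluctuation smooths the length of $S_n$ and leaves its direction untouched.

Later work reaches $q$-Gaussians from exchangeable data \cite{HJU}, or from a scalar feedback scheme with a Wasserstein rate \cite{BO}. To our knowledge, the exact range of validity of the strong CLT for $Z_n$ has not been determined before.

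The question is related to projections of measures. A measure of dimension larger than $d-1$ projects in an absolutely continuous way onto almost every hyperplane \cite{Mar,Mat}, and radially from most centers \cite{Orp}. Here, however, the center is fixed. Moreover, an exact criterion must cover the critical dimension $d-1$, where the projection theorem is false \cite[Ch.~18]{Mat}. {\it In what follows} we overcome this by exploiting the additive structure of $S_n$.

\section{Main results}

Let $\Hd$ be the $(d-1)$-dimensional Hausdorff measure. The decisive condition is
\begin{quote}
(H) There is an $n_0$ such that $\Pr\{S_{n_0}\in B\}<1$ for every Borel set $B$ with $\Hd(B)=0$.
\end{quote}
It always holds for $d=1$. Rates will be expressed through
\[
\Delta_n=E\left[|X_1|^2\min\left(1,|X_1|/\sqrt n\right)\right].
\]
Note that $\Delta_n\to0$, that $\sqrt n\,\Delta_n$ is nondecreasing, and that $\Delta_n\le E|X_1|^3/\sqrt n$.

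\subsection{The case $q>1$}

\begin{theorem}[dichotomy theorem]\label{thm:main}
If (H) fails, then $d_{TV}(Z_n,Z)=1$ for every $n$. If (H) holds, then $d_{TV}(Z_n,Z)\to0$. If (H) holds and
\begin{equation}\label{reg}
f_a\in C^\infty(0,\infty),\qquad \int_0^\infty a^k|f_a^{(k)}(a)|\,da<\infty\quad(0\le k\le d+3),
\end{equation}
then there is a constant $C$, depending only on $\mu$ and $f_a$, such that
\begin{equation}\label{rate}
d_{TV}(Z_n,Z)\le C\Delta_n\qquad(n\ge1).
\end{equation}
\end{theorem}

The proof occupies Section \ref{sec:proof}. Condition (\ref{reg}) holds in the chi case, where the limit is (\ref{qG}). It also holds for inverse chi and lognormal fluctuations.

\begin{remark}
Let $X_1$ have independent coordinates, the first a symmetric random sign and the others standard Gaussian. Then $d_{TV}(W_n,W)=1$ for all $n$. Nevertheless (H) holds, so that $d_{TV}(Z_n,Z)=O(n^{-1/2})$ under (\ref{reg}). For even $n$, the first coordinate of $Z_n$ vanishes with probability $\binom n{n/2}2^{-n}\sim\sqrt{2/(\pi n)}$. Hence the order $n^{-1/2}$ cannot be improved in any dimension, even for symmetric data with all moments.
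\end{remark}

\subsection{The case $q<1$}

In the chi case, let $\Phi(z)=z/\sqrt{1+z^t\Lambda^{-1}z}$, as in \cite{VP}, and put
\[
Y_n=\Phi(Z_n)=\frac{W_n}{\sqrt{a^2+W_n^t\Lambda^{-1}W_n}},\qquad Y=\Phi(Z).
\]
The density of $Y$ is proportional to $(1-y^t\Lambda^{-1}y)_+^{m/2-1}$. This is a $q$-Gaussian with $q=(m-4)/(m-2)<1$.

\begin{theorem}
If (H) fails, then $d_{TV}(Y_n,Y)=1$ for every $n$. Otherwise $d_{TV}(Y_n,Y)\le C\Delta_n$.
\end{theorem}
\begin{proof}
The map $\Phi$ is a homeomorphism onto an open ellipsoid, so $d_{TV}(Y_n,Y)=d_{TV}(Z_n,Z)$.
\end{proof}

\subsection{Consequences for $q$-independence}

We stay in the chi case, with $q>1$ as in (\ref{qG}). If $f$ is the density of the absolutely continuous part of the law of $U$, let
\[
F_q[U](\xi)=\int f(x)\left(1-i(q-1)\,\xi\cdot x\,f(x)^{q-1}\right)^{\frac1{1-q}}dx .
\]
Write $x\otimes_qy=(x^{1-q}+y^{1-q}-1)^{1/(1-q)}$, with principal branches. Put $q_1=1+2/m$ and $\kappa=1-d(q-1)<1$. Split $Z_n=Z_n^{(1)}+Z_n^{(2)}$ into its first $n_1$ and last $n_2$ terms, and let $t_k=n_k/n$.

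\begin{theorem}
Under (H), $\|F_q[Z_n]-F_q[Z]\|_\infty\le C\Delta_n$. Moreover, as $n_1,n_2\to\infty$,
\begin{equation}\label{link}
F_q[Z_n](\xi)-F_q[Z_n^{(1)}]\big(t_1^{(1-\kappa)/2}\xi\big)\otimes_{q_1}F_q[Z_n^{(2)}]\big(t_2^{(1-\kappa)/2}\xi\big)\longrightarrow0
\end{equation}
locally uniformly in $\xi$. The factors $t_k^{(1-\kappa)/2}$ cannot be omitted.
\end{theorem}
\begin{proof}
The integrand defining $F_q$ is a $1$-Lipschitz function of $f(x)$ \cite[Lemma 2]{VP}, so the first claim follows from (\ref{rate}). By \cite[Corollary 2.3]{UT}, $F_q[Z](\xi)=(1+\alpha\,\xi^tK\xi)^{-m/2}$ for some $\alpha>0$. A change of variables gives $F_q[bU](\xi)=F_q[U](b^\kappa\xi)$ for $b>0$.

Since $Z_n^{(k)}$ has the law of $\sqrt{t_k}\,Z_{n_k}$, the $k$th factor in (\ref{link}) equals $(1+t_k\alpha\,\xi^tK\xi)^{-m/2}+O(\Delta_{n_k})$. As $t_1+t_2=1$, we obtain (\ref{link}). Without the rescaling, and with $n_1=n_2$, the product tends instead to $(1+2^{1-\kappa}\alpha\,\xi^tK\xi)^{-m/2}$. This differs from $F_q[Z](\xi)$ for every $\xi\ne0$.
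\end{proof}

The linking theorem of \cite[Theorem 4]{VP} is stated without these factors, and therefore needs this correction. On the other hand, (\ref{link}) requires neither symmetric data nor any integrability of their characteristic function.

\section{Proof of the dichotomy theorem}\label{sec:proof}

\subsection{The main steps}

Hats denote characteristic functions, $\sigma$ is the uniform probability on the unit sphere, and $B(x,r)$ is a ball. The positive constants $c,C$ may change from line to line and depend only on $\mu$. We argue in six steps. They rest on the lemmas of Subsection \ref{sub:lem}, which in turn use the theorem of Subsection \ref{sub:key}.

\medskip\noindent{\bf Step 1: necessity.}
If (H) fails, each $S_n$ is carried by an $\Hd$-null set $B$. Any bounded part of $B$ can be covered by balls with $\sum r_i^{d-1}$ arbitrarily small. The dilates of such a ball by factors in a bounded range fill a volume $O(r_i^{d-1})$. Hence the cone over $B$ is Lebesgue-null. It carries $Z_n$, whereas $Z$ has a density, so $d_{TV}(Z_n,Z)=1$.

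\medskip\noindent{\bf Step 2: reductions.}
Assume (H) from now on. We may suppose $d\ge2$. Indeed, if $d=1$, append an independent standard Gaussian coordinate to each $X_i$. The new law gives mass at most $r$ to every disc of radius $r$, so (H) holds for it. The quantity $\Delta_n$ grows by a bounded factor, and projecting back does not increase $d_{TV}$.

Let $d$ now be the dimension after this reduction. It suffices to prove that, for all Borel sets $B$ and all smooth $w\ge0$ supported in $[1/2,2]$,
\begin{equation}\label{goal}
\int w(a)\left(\Pr\{W/a\in B\}-\Pr\{W_n/a\in B\}\right)da\le C\|w\|_{C^{d+1}}\,\Delta_n ,
\end{equation}
where $a$ is an integration variable. To see this, take a $w_*$ of this kind with $\sum_{i\in\mathbb Z}w_*(2^{-i}a)=1$, and put $w_i(a)=2^iw_*(a)f_a(2^ia)$. Condition (\ref{reg}) gives $\sum_i\|w_i\|_{C^{d+1}}\le C\sum_i\|w_i^{(d+2)}\|_1<\infty$. Applying (\ref{goal}) to $w_i$ and $2^iB$, and summing over $i$, we get (\ref{rate}). For a general $f_a$, convergence follows by approximating it in $L^1$ with smooth densities compactly supported in $(0,\infty)$.

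We normalize $\|w\|_{C^{d+1}}=1$. Since $\Delta_n\ge cn^{-1/2}$, we may take $n$ large.

\medskip\noindent{\bf Step 3: extracting a regular factor.}
For a finite measure, the points where the upper $(d-1)$-density is infinite form an $\Hd$-null set \cite[Theorem 6.9]{Mat}. By (H), some nonzero restriction of $\mu^{*n_0}$ to a bounded set therefore gives mass at most $Cr^{d-1}$ to every ball of radius $r$. Convolve it with the restriction of $\mu$ to a large ball, and normalize. After a dilation of the data, we obtain a probability measure $\nu$ with nonsingular covariance such that
\begin{equation}\label{frost}
\mu^{*(n_0+1)}\ge c\nu,\qquad \operatorname{supp}\nu\subset B(0,1/8),\qquad \nu(B(x,r))\le Cr^{d-1}.
\end{equation}
Let $\omega=(1-|\hat\nu|^2)^{1/2}$. If $V,V'$ are independent with law $\nu$, then $2\omega(\xi)^2=E|e^{i\xi\cdot(V-V')}-1|^2$. Consequently $|\hat\nu|\le e^{-\omega^2/2}$ and
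\begin{equation}\label{omega}
\omega(\xi\pm\xi')\le\omega(\xi)+\omega(\xi'),\qquad \omega(\xi)\le|\xi|/4,\qquad \omega(\xi)\ge c|\xi|\ \text{ for }|\xi|\le2 .
\end{equation}

We now use the classical splitting argument. Write $\mu^{*(n_0+1)}$ as a mixture of $\nu$ and another law, expand $\mu^{*n}$ binomially, and keep the terms with at least $2N$ factors $\nu$. For a suitable even integer $N$ with $cn\le N\le n$, the binomial tail bound shows that the discarded mass is at most $Ce^{-cn}$. After scaling by $\sqrt n$, the retained terms form a measure $\mu_n$ dominated by the law of $W_n$, and
\begin{equation}\label{mun}
|\hat\mu_n(\xi)|\le|\hat\nu(\xi/\sqrt n)|^{2N}.
\end{equation}

\medskip\noindent{\bf Step 4: good directions.}
For a unit vector $\theta$ put
\[
\epsilon(\theta)=\inf\{\omega(\xi):\xi\in\theta^\perp,\ |\xi|\ge2\},\qquad t=t(\theta)=\sqrt n\,\epsilon(\theta).
\]
Call $\theta$ {\it good} if $t\ge1$ and the bound of Lemma \ref{lem:hyp}(b) holds at $\theta$. After scaling, that bound reads
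\begin{equation}\label{slice}
\sup_{u\in\R}\int_{\theta^\perp+u\theta}|\hat\nu(\xi/\sqrt n)|^N d\xi\le C .
\end{equation}
Lemma \ref{lem:hyp}(a) gives $\sigma\{t<u\}\le Cu/\sqrt n$ for all $u>0$. Together with part (b), this yields
\begin{equation}\label{dir}
\sigma\{\theta\text{ not good}\}+\int_{\text{good}}t^{-6/5}d\sigma\le Cn^{-1/2}.
\end{equation}
Let $\Omega=\{s\theta:\theta\text{ good},\ t^{-3/5}\le s\le t\}$.

Put $g(u)=\int a^dw(a)e^{-iau}da$, so that $|g(u)|\le C(1+|u|)^{-d-1}$. For an integrable function $f$ let $\mathcal Mf(z)=\int a^dw(a)f(az)\,da$. Then $\|\mathcal Mf\|_1\le C\|f\|_1$. If $\hat f$ is integrable, then $\mathcal Mf(z)=(2\pi)^{-d}\int\hat f(\xi)g(\xi\cdot z)\,d\xi$. For $z\in\Omega$ define
\[
f_n(z)=(2\pi)^{-d}\int\hat\mu_n(\xi)\,g(\xi\cdot z)\,d\xi .
\]
This integral converges absolutely by (\ref{mun}) and (\ref{slice}). Convolve $\mu_n$ with a Gaussian of vanishing variance and apply $\mathcal M$. The resulting nonnegative functions converge to $f_n$ on $\Omega$, by dominated convergence. As measures, they converge weakly to the image of $w(a)da\otimes\mu_n(dx)$ under $(a,x)\mapsto x/a$. Fatou's lemma, applied with nonnegative continuous test functions, shows that this image dominates $f_n1_\Omega\,dz$. Thus
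\begin{equation}\label{fatou}
\int w(a)\Pr\{W_n/a\in B\}\,da\ge\int_{B\cap\Omega}f_n .
\end{equation}

\medskip\noindent{\bf Step 5: high frequencies.}
Fix a small $\delta>0$ and a smooth even function $0\le\chi\le1$, equal to $1$ on $B(0,\delta/2)$ and supported in $B(0,\delta)$. Define $\gamma_n$ by $\hat\gamma_n(\xi)=\chi(\xi/\sqrt n)\hat\mu_n(\xi)$. The difference $f_n-\mathcal M\gamma_n$ involves only frequencies $|\xi|\ge\delta\sqrt n/2$.

Let $\theta$ be good. Consider such a frequency with $|\xi\cdot\theta|\le c_0t$, where $c_0$ is small. The projection of $\xi/\sqrt n$ on $\theta^\perp$ has length at least $\delta/4$, so $\omega\ge c\,\epsilon(\theta)$ at that point. By (\ref{omega}), $\omega(\xi/\sqrt n)\ge c\,\epsilon(\theta)$ as well. Hence $|\hat\mu_n(\xi)|\le e^{-ct^2}|\hat\nu(\xi/\sqrt n)|^N$. Integrating over the hyperplanes $\xi\cdot\theta=u$ with the help of (\ref{slice}), we find
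\[
|f_n-\mathcal M\gamma_n|(s\theta)\le Cte^{-ct^2}+C\int_{|u|>c_0t}|g(su)|\,du\le Cte^{-ct^2}+Cs^{-d-1}t^{-d}.
\]
The integral of the right side against $s^{d-1}ds$ over $[t^{-3/5},t]$ is at most $Ct^{3/5-d}\le Ct^{-6/5}$. By (\ref{dir}),
\[
\int_\Omega|f_n-\mathcal M\gamma_n|\le Cn^{-1/2}.
\]

\medskip\noindent{\bf Step 6: conclusion.}
We have $\mathcal M\gamma(z)\le Ce^{-c|z|^2}$. Along a good direction, its integral against $s^{d-1}ds$ outside $[t^{-3/5},t]$ is at most $Ct^{-6/5}$. So $\int_{\Omega^c}\mathcal M\gamma\le Cn^{-1/2}$ by (\ref{dir}). Lemma \ref{lem:low} gives $\|\gamma_n-\gamma\|_1\le C\Delta_n$. By (\ref{fatou}), the left side of (\ref{goal}) is at most
\[
\int_{\Omega^c}\mathcal M\gamma+\|\mathcal M(\gamma-\gamma_n)\|_1+\int_\Omega|\mathcal M\gamma_n-f_n|\le C\Delta_n .
\]
This proves Theorem \ref{thm:main}, subject to the results below.

\subsection{Large Fourier coefficients spread in direction at few scales}\label{sub:key}

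For $0<\eta\le1/2$ and integers $j\ge0$, define
\begin{align*}
L_j(\eta)&=\{\xi:2^j\le|\xi|<2^{j+1},\ |\hat\nu(\xi)|>\eta\},\\
\Theta_j(\eta)&=\{\theta:|\theta|=1,\ |\xi\cdot\theta|<1\text{ for some }\xi\in L_j(\eta)\},\qquad p_j(\eta)=\sigma(\Theta_j(\eta)).
\end{align*}

\begin{theorem}\label{thm:key}
For $0<p,\eta\le1/2$,
\[
\#\{j:p_j(\eta)\ge p\}\le C\eta^{-16}\log^8\frac1{p\eta}.
\]
\end{theorem}

The idea is that a scale with large $p_j$ forces additive structure on a piece of $\nu$, and that such structure leaves room for few other scales of the same kind. The principle that additively structured measures resemble subspaces at most scales is familiar from Hochman's work \cite{Hoc}. We need a bound independent of the total number of scales, and we derive it from two published results on finite sets in a lattice. In both, $C$ is absolute.

\begin{itemize}
\item {\it Balog--Szemer\'edi--Gowers} \cite[Sec.~2.5]{TV}. Let $Q\ge2$. If $x_1-x_2=x_3-x_4$ has at least $|A|^3/Q$ solutions in $A$, then some $A'\subset A$ satisfies $|A'|\ge Q^{-C}|A|$ and $|A'+A'|\le Q^C|A'|$.
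\item {\it Sanders} \cite[Theorem 1.1]{San}. Let $D\ge2$. If $|T+T|\le e^D|T|$, then $T+T-T-T$ contains a progression
\begin{equation}\label{gap}
P=\Big\{\sum_{l=1}^rk_lv_l:\ k_l\in\mathbb Z,\ |k_l|\le H_l\Big\},
\end{equation}
with integers $H_l\ge0$ and all the sums distinct, such that $r\le CD^6$ and $|P|\ge e^{-CD^7}|T|$.
\end{itemize}

\begin{proof}
For a finite set $A$ write $\hat A(\xi)=|A|^{-1}\sum_{x\in A}e^{i\xi\cdot x}$. Fix a Schwartz function $\psi\ge0$ with $\psi\ge1$ on $B(0,10)$ and $\hat\psi$ supported in $B(0,1/2)$. Let $\mathcal J$ be a set of $J\ge1$ indices $i$ with $p_i(\eta)\ge p$, where $J$ is finite. With a large constant $C_1$, put
\[
Q=\lceil C_1J/(p\eta^2)\rceil,\qquad D=\eta^{-2}\log Q .
\]
We shall prove that $J\le CD^8$. If $J\le(p\eta)^{-32}$, this gives the theorem at once. Otherwise it gives $J\le CJ^{1/2}\log^8(2J)$, so that $J\le C$.

\smallskip{\it (i) Random frequencies.}
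For $i\in\mathcal J$, draw $\theta$ uniformly from $\Theta_i(\eta)$. Let $U_i$ be the first point of a fixed dense sequence in $L_i(\eta)$ that satisfies $|U_i\cdot\theta|<1$. For every unit vector $e$ and every $\varrho\ge1$,
\begin{equation}\label{tube}
\Pr\{\dist(U_i,\R e)\le\varrho\}\le\frac{C\varrho}{p\,2^i}.
\end{equation}
Indeed, if $\varrho\le2^{i-1}$ the event forces $|e\cdot\theta|\le4\varrho/2^i$, and otherwise the bound is trivial. Every ball of radius $\varrho$ lies in a tube of this form.

\smallskip{\it (ii) A set that detects many scales.}
Let
\[
\varphi_i(x)=\operatorname{Re}E\left[e^{iU_i\cdot x}\,\overline{\hat\nu(U_i)}/|\hat\nu(U_i)|\right].
\]
Then $|\varphi_i|\le1$, $\int\varphi_i\,d\nu\ge\eta$, and $\varphi_i$ is $2^{i+1}$-Lipschitz. The inequality $\sum_{i\in\mathcal J}\varphi_i(x)\ge\eta J/2$ holds on a set of $\nu$-measure at least $\eta/2$. For each $x$ in that set, consider the largest index $i$ with $\varphi_i(x)\ge\eta/4$. This index takes a fixed value $j$ on a set $A_0$ with $\nu(A_0)\ge\eta/(2J)$. On $A_0$ we have $\sum_{i\in\mathcal J,\,i\le j}\varphi_i\ge\eta J/4$.

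Put $R=2^j$ and $h=\eta/(16\sqrt d\,R)$. Let $A\subset h\mathbb Z^d\cap B(0,1)$ consist of the lower corners of the grid cubes that meet $A_0$. The Lipschitz bounds and (\ref{frost}) give
\begin{equation}\label{A}
\varphi_j\ge\frac\eta8\quad\text{and}\quad\frac1J\sum_{i\in\mathcal J,\,i\le j}\varphi_i\ge\frac\eta8\quad\text{on }A,\qquad |A|\ge\frac{c\eta}{J}h^{1-d}\ge\frac{R^{d-1}}Q .
\end{equation}

\smallskip{\it (iii) Additive structure.}
Let $\phi(x)=Ee^{iU_j\cdot x}$, and let $U_j'$ be an independent copy of $U_j$. Since $2\pi/h>4R+1$, Poisson summation and (\ref{tube}) yield
\[
\sum_{x\in h\mathbb Z^d}\psi(x)|\phi(x)|^2=h^{-d}E\hat\psi(U_j-U_j')\le\frac{C}{h^dpR}.
\]
Let $\operatorname{rep}(x)$ count the representations of $x$ as a difference of two points of $A$. By (\ref{A}),
\[
\sum_x\operatorname{rep}(x)\phi(x)=|A|^2E|\hat A(U_j)|^2\ge\eta^2|A|^2/64 .
\]
The Cauchy--Schwarz inequality now gives
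\[
\sum_x\operatorname{rep}(x)^2\ge c\eta^4|A|^4h^dpR\ge c\,p\eta^6J^{-1}|A|^3 .
\]
By the Balog--Szemer\'edi--Gowers theorem, there is $A'\subset A$ with $|A'|\ge Q^{-C}R^{d-1}$ and $|A'+A'|\le Q^C|A'|$.

\smallskip{\it (iv) A progression of almost periods.}
We adapt the sampling argument of Croot and Sisask \cite{CS}. Let $\beta_1$ be the law of $U_j$. Let $\beta_2$ be $1/J$ times the sum of the laws of $U_i$ over $i\in\mathcal J$, $i\le j$. Both measures have mass at most one. Averaging (\ref{A}) over $A'$ shows that $|\widehat{A'}|^2$ has integral at least $\eta^2/64$ with respect to each of them.

Work in $L^2(\beta_1+\beta_2)$, with $e_x(\xi)=e^{i\xi\cdot x}$ and $k=\lceil2^{14}\eta^{-2}\rceil$. For independent uniform points $x_1,\dots,x_k$ of $A'$, the mean of $\|k^{-1}\sum_l e_{x_l}-\widehat{A'}\|^2$ is at most $2/k$. So this norm is at most $\eta/64$ for at least half of the tuples. Map each such tuple, together with a point $y\in A'$, to $(x_1+y,\dots,x_k+y)\in(A'+A')^k$. The values of $y$ in a largest fiber form a set $T\subset A'$ with
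\[
|T|\ge\frac{|A'|^{k+1}}{2|A'+A'|^k}\ge e^{-CD}|A'|,\qquad\text{whence}\qquad|T+T|\le e^{CD}|T| .
\]
For $y\in T$, the functions $e_y\widehat{A'}$ all lie within $\eta/64$ of one function. Therefore $\|(e_x-1)\widehat{A'}\|\le\eta/16$ for $x\in T+T-T-T$. Sanders' theorem provides a progression (\ref{gap}) in this set, with
\begin{equation}\label{P}
r\le CD^6,\qquad |P|\ge e^{-CD^7}R^{d-1},\qquad P\subset h\mathbb Z^d\cap B(0,4).
\end{equation}
Averaging over $x\in P$ gives $\int2(1-\hat P)|\widehat{A'}|^2\,d(\beta_1+\beta_2)\le\eta^2/256$. It follows that the set $\Gamma=\{\hat P\ge1/2\}$ has measure at least $\eta^2/128$ for both $\beta_1$ and $\beta_2$.

Call an index $i\in\mathcal J$, $i\le j$, {\it rich} if $\Pr\{U_i\in\Gamma\}\ge\eta^2/256$. Then $j$ is rich, and there are at least $\eta^2J/256$ rich indices.

Finally, $\hat P$ is a product of normalized Dirichlet kernels. The $l$th one has modulus at most one, and at most $\pi/[(2H_l+1)\dist(\xi\cdot v_l,2\pi\mathbb Z)]$. Thus
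\begin{equation}\label{bohr}
H_l\dist(\xi\cdot v_l,2\pi\mathbb Z)\le\pi\qquad(\xi\in\Gamma,\ 1\le l\le r).
\end{equation}

\smallskip{\it (v) Each selected rich scale gains a factor two.}
Put $\ell=300Q^2$. Going down greedily from $j$, select rich indices $i_1<\dots<i_s=j$ such that the numbers $R_k=2^{i_k}$ satisfy
\[
R_1\ge Q,\qquad R_{k+1}\ge\varrho_k,\qquad\text{where }\varrho_k=50Q\ell R_k,\quad\varrho_0=1 .
\]
Set $s=0$ if $R<Q$. The greedy choice ensures that
\begin{equation}\label{s}
\eta^2J\le C(s+1)\log Q .
\end{equation}
It remains to show that $s\le CD^7$, and we may assume $s\ge1$.

Let $\Gamma_k=\Gamma\cap L_{i_k}(\eta)$. By (\ref{tube}) and the choice of $C_1$, more than $R_k/(Q\varrho)$ tubes of radius $\varrho\ge1$ are needed to cover $\Gamma_k$. We use this twice. Taking $\varrho=R_k/Q$, we find $u_k,u_k'\in\Gamma_k$ with $\dist(u_k',\R u_k)>R_k/Q$. Taking $\varrho=3\varrho_{k-1}$, we find a $3\varrho_{k-1}$-separated set $\Xi_k\subset\Gamma_k$ with $|\Xi_k|\ge R_k/(3Q\varrho_{k-1})$. Define $\Sigma_0=\{0\}$ and
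\[
\Sigma_k=\Sigma_{k-1}+\Xi_k+\{10Q(bu_k+b'u_k'):\ b,b'\in\{0,\dots,\ell-1\}\}.
\]
Suppose that $\Sigma_{k-1}$ is $1$-separated and lies in $B(0,\varrho_{k-1})$. Then the sums from the first two sets are distinct and $1$-separated, and they lie in $B(0,3R_k)$. The third set consists of $\ell^2$ points that are $10R_k$-separated. So $\Sigma_k$ is $1$-separated, lies in $B(0,\varrho_k)$, and satisfies
\[
\frac{|\Sigma_k|}{\varrho_k}\ge\frac{\ell}{150Q^2}\,\frac{|\Sigma_{k-1}|}{\varrho_{k-1}}=2\,\frac{|\Sigma_{k-1}|}{\varrho_{k-1}} .
\]
By induction $|\Sigma_s|\ge2^s\varrho_s$. Each point of $\Sigma_s$ is a sum of at most $M=s(1+20Q\ell)\le Q^C$ points of $\Gamma$.

\smallskip{\it (vi) An upper bound for $|\Sigma_s|$.}
Let $P'$ be the part of $P$ where $|k_l|\le H_l/(10rM)$ for all $l$. By (\ref{P}),
\[
|P'|\ge(30rM)^{-r}|P|\ge e^{-CD^7}R^{d-1}.
\]
By (\ref{bohr}), $\dist(\xi\cdot x,2\pi\mathbb Z)\le\pi/10$ for $\xi\in\Sigma_s$ and $x\in P'$. Hence $\cos(\xi\cdot x)\ge1/2$ on the balls of radius $1/(2\varrho_s)$ centered at the points of $P'$. These balls are disjoint, because $1/\varrho_s<h$. Since $\Sigma_s$ is $1$-separated,
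\[
c\,|P'|\,\varrho_s^{-d}\,|\Sigma_s|^2\le\int\psi(x)\Big|\sum_{\xi\in\Sigma_s}e^{i\xi\cdot x}\Big|^2dx=\hat\psi(0)\,|\Sigma_s| .
\]
Therefore $2^s|P'|\le C\varrho_s^{d-1}\le Q^CR^{d-1}$, and $s\le CD^7$. With (\ref{s}), this gives $J\le CD^8$.
\end{proof}

In particular, the count in Theorem \ref{thm:key} is at most $C\eta^{-17}p^{-1/2}$ for every $p>0$. Integrating over $p\in(0,y)$, we obtain the form that we shall use:
\begin{equation}\label{sum}
\sum_{j\ge0}\min\left(p_j(\eta),y\right)\le C\eta^{-17}\sqrt y\qquad(y>0).
\end{equation}

\subsection{Technical lemmas}\label{sub:lem}

The first lemma follows from the usual truncation method \cite{BR}.

\begin{lemma}\label{lem:low}
If $\delta$ is small enough, then $\|\gamma_n-\gamma\|_1\le C\Delta_n$.
\end{lemma}
\begin{proof}
Let $\tilde X=X_11_{\{|X_1|\le\sqrt n\}}$, with characteristic function $\tilde\phi$. We have $n\Pr\{|X_1|>\sqrt n\}\le\Delta_n$, and the multiplier $\chi(\xi/\sqrt n)$ has a kernel of fixed $L^1$ norm. At a cost $C\Delta_n$, we may thus replace $\hat\mu_n(\xi)$ by $\tilde\phi(\xi/\sqrt n)^n$.

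For $|\zeta|\le\delta$ we have $|\tilde\phi(\zeta)-1|\le1/2$ and $|\tilde\phi(\zeta)|\le|\hat\mu(\zeta)|+C/n\le e^{-c|\zeta|^2}(1+C/n)$. On $B(0,\delta\sqrt n)$ we can therefore write
\[
\tilde\phi(\xi/\sqrt n)^n=\hat\gamma(\xi)e^{\Psi(\xi)},\qquad \Psi(\xi)=n\log\tilde\phi(\xi/\sqrt n)+\tfrac12\xi^tK\xi,\qquad|\hat\gamma e^\Psi|\le Ce^{-c|\xi|^2}.
\]
At the origin, $\Psi$ vanishes, its gradient is $i\sqrt n\,E\tilde X=O(\Delta_n)$, and its Hessian is $K-\operatorname{Cov}\tilde X=O(\Delta_n)$. Its derivatives of order $k$, for $3\le k\le d+1$, are bounded by $Cn^{1-k/2}E|\tilde X|^k\le C\Delta_n$. So $\Psi$ and its derivatives up to order $d+1$ are at most $C\Delta_n(1+|\xi|)^3$ in modulus.

It follows that $\chi(\xi/\sqrt n)\hat\gamma\,(e^\Psi-1)$ and its derivatives up to that order are bounded by $C\Delta_ne^{-c|\xi|^2}$. The same is true of $(1-\chi(\xi/\sqrt n))\hat\gamma$. The inverse Fourier transforms of these two functions are thus bounded by $C\Delta_n(1+|x|)^{-d-1}$, which is integrable.
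\end{proof}

For the remaining lemmas we need two standard facts:
\begin{equation}\label{facts}
\int_{|\xi|\le R}|\hat\nu|^2\le CR,\qquad\int\Big(\int_{\theta^\perp}f\Big)d\sigma(\theta)=c_d\int_{\R^d}\frac{f(\xi)}{|\xi|}\,d\xi\quad(f\ge0).
\end{equation}
The first follows from (\ref{frost}) and the identity $\int|\hat\nu|^2e^{-|\xi|^2/2R^2}d\xi=(2\pi)^{d/2}R^d\,Ee^{-R^2|V-V'|^2/2}$. The second is integration in polar coordinates. We measure the frequencies where $|\hat\nu|$ is close to one by
\[
\mathcal N(\theta,v)=v^{1-d}\,\Hd\{\xi\in\theta^\perp:\ |\xi|\ge1,\ \omega(\xi)<v\}.
\]

\begin{lemma}\label{lem:near}
For $0<v\le1/8$ and $0<\tau\le1$, we have $\int\min(1,\tau\mathcal N(\theta,v))\,d\sigma\le Cv\sqrt\tau$.
\end{lemma}
\begin{proof}
Fix $j\ge0$, and let $R=2^j$ and $O=\{\xi:R\le|\xi|<2R,\ \omega(\xi)<v\}$. Let $I_j$ be the integral in the statement when only $\xi\in O$ are counted in $\mathcal N$. It suffices to bound $\sum_jI_j$.

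Suppose that $O$ is nonempty. Pick $u\in O$ and put $\varrho=\sup_{\xi\in O}\dist(\xi,\R u)$, which is positive because $O$ has interior points. Pick $u'\in O$ with $\dist(u',\R u)>\varrho/2$, and let $\varrho_*=\min(\varrho,1)$. The directions $\theta$ for which $\theta^\perp$ meets $O$ have measure at most $C\varrho/R$, by the argument for (\ref{tube}). Their measure is also at most $p_j(1/2)$.

Let $\Xi$ be a maximal $1$-separated subset of $O$. Consider the points
\[
\xi+bu+b'u',\qquad\xi\in\Xi,\quad b\in5\mathbb Z,\quad b'\in\lceil6/\varrho_*\rceil\mathbb Z,\quad0\le b,b'\le\frac1{16v}.
\]
They are $1$-separated. Indeed, if the values of $b'$ differ, the components orthogonal to $u$ differ by at least $3\varrho/\varrho_*-2\varrho\ge1$. If the values of $b'$ agree and those of $b$ differ, the distance is at least $5R-4R$.

There are at least $c|\Xi|\varrho_*/v^2$ such points, and they lie in $B(0,CR/v)$. By (\ref{omega}), $\omega\le1/4$ at each of them, so $|\hat\nu|^2\ge1/2$ on the surrounding balls of radius $1/2$. The first part of (\ref{facts}) gives $|\Xi|\le CvR/\varrho_*$.

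By (\ref{omega}) again, two points of $O$ at distance at most one are at distance at most $Cv$. So $O$ has volume at most $Cv^d|\Xi|\le Cv^{d+1}R/\varrho_*$. Using the second part of (\ref{facts}), we arrive at
\[
I_j\le C\min\left(p_j(1/2),\ \frac\varrho R,\ \frac{\tau v^2}{\varrho_*}\right).
\]
If $\varrho\le1$, the geometric mean of the last two terms gives $I_j\le Cv\sqrt\tau\,2^{-j/2}$. If $\varrho>1$, then $I_j\le C\min(p_j(1/2),\tau v^2)$. Summing over $j$ with (\ref{sum}) completes the proof.
\end{proof}

\begin{lemma}\label{lem:hyp}
(a) For all $v>0$, $\sigma\{\epsilon(\theta)<v\}\le Cv$.

(b) Let $N\ge80$ be even. Outside a set of directions of measure at most $CN^{-1/2}$,
\[
\sup_{u\in\R}\int_{\theta^\perp+u\theta}|\hat\nu|^N\le CN^{-(d-1)/2}.
\]
\end{lemma}
\begin{proof}
(a) We may assume $v\le1/16$. If $\epsilon(\theta)<v$, then (\ref{omega}) provides a disc of radius $v$ in $\theta^\perp$ on which $|\xi|\ge1$ and $\omega<2v$. Thus $\mathcal N(\theta,2v)\ge c$, and Lemma \ref{lem:near} with $\tau=1$ applies.

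(b) Let $\lambda(\theta)=\int_{\theta^\perp}|\hat\nu|^{40}$. With $\eta$ running over $1/2,1/4,\dots$,
\[
\lambda(\theta)\le C+C\sum_\eta\sum_{j\ge0}\eta^{40}\,\Hd\left(L_j(\eta)\cap\theta^\perp\right).
\]
Each term of the double sum vanishes outside $\Theta_j(\eta)$ and has mean at most $C\eta^{38}$, by (\ref{facts}). Hence (\ref{sum}) gives
\[
\sigma\{\lambda>N\}\le\int\min(1,\lambda/N)\,d\sigma\le\frac CN+C\sum_\eta\sum_j\min\left(p_j(\eta),\frac{\eta^{38}}N\right)\le\frac C{\sqrt N}.
\]
Next, let $k_0=\lfloor\sqrt N/8\rfloor$. For $1\le k\le k_0$, Lemma \ref{lem:near} with $\tau=k^{-6}$ gives
\[
\sigma\{\mathcal N(\theta,k/\sqrt N)>k^6\}\le Ck^{-2}N^{-1/2}.
\]
Discard all these exceptional directions, whose total measure is at most $CN^{-1/2}$. For the others, the set $\{\xi\in\theta^\perp:\omega<k/\sqrt N\}$ has measure at most $Ck^6(k/\sqrt N)^{d-1}$, the part with $|\xi|<1$ being controlled by (\ref{omega}). Therefore
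\[
\int_{\theta^\perp}|\hat\nu|^N\le C\sum_{k=1}^{k_0}e^{-(k-1)^2/2}k^6\Big(\frac k{\sqrt N}\Big)^{d-1}+e^{-cN}\lambda(\theta)\le CN^{-(d-1)/2}.
\]

It remains to pass to parallel hyperplanes. As $N$ is even, $|\hat\nu|^N$ is the characteristic function of a random vector $U$. For $\varepsilon>0$,
\[
\int_{\theta^\perp}|\hat\nu(\zeta+u\theta)|^Ne^{-\varepsilon|\zeta|^2}d\zeta=E\left[e^{iu\theta\cdot U}G_\varepsilon(U)\right],
\]
where $G_\varepsilon$ is a positive Gaussian function of the projection on $\theta^\perp$. The right side is largest at $u=0$. Letting $\varepsilon\downarrow0$ ends the proof.
\end{proof}

\section{Conclusions}

For i.i.d.\ data with finite nonsingular covariance, the superstatistical CLT of \cite{VP} holds in total variation exactly when (H) does. This is Prokhorov's condition with $d$ replaced by $d-1$, and it is the same for every fluctuation that has a density. For the usual fluctuation laws, and in particular for $q$-Gaussian limits on either side of $q=1$, the lost dimension of smoothness costs nothing in the order of convergence. Under third moments, the distance is either identically one or $O(n^{-1/2})$.

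\end{document}
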